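\documentclass[10pt]{amsart}
\usepackage{amssymb}

\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\U}{\mathbb{U}}
\newcommand{\cR}{\overline{\mathcal{R}}}
\newcommand{\oR}{\mathcal{R}^{\circ}}
\newcommand{\cN}{\overline{\mathcal{N}}}
\newcommand{\cU}{\overline{\mathcal{U}}}
\newcommand{\cS}{\mathcal{S}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\title[Linear Operators on Polynomials with Separated Zeros]{A
Borcea--Br\"and\'en Theorem for Polynomials Having Separated Real Zeros}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Lamprecht's real version of Suffridge's convolution theorem describes the
diagonal operators that preserve polynomials with logarithmically separated real
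zeros. We remove the restriction to diagonal operators. A linear operator of
rank at least two preserves separation and interspersion of zeros if, and only
if, its $q$-symbol is stable and has separated zeros in each of its two
variables. The proof rests on a $q$-analogue of Grace's apolarity theorem in
which both polynomials may have zeros of either sign. We also obtain a
composition theorem in several variables, a transcendental characterization, and
the corresponding classification for polynomials whose zeros are at least one
unit apart.
\end{abstract}

\maketitle

\section{Introduction}

In 1914 P\'olya and Schur \cite{ps} determined the diagonal operators that
preserve the reality of zeros. It took almost a century until the word
``diagonal'' could be dropped.

Let $\U$ be the open upper half-plane. We call a polynomial in $d$ variables
\emph{stable} if it has no zeros in $\U^{d}$ or vanishes identically. Thus a real
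polynomial $F\neq0$ in one variable is stable exactly when all its zeros are
real. We write $\R_{n}[z]$ and $\C_{n}[z]$ for the real and the complex
polynomials of degree $\leq n$. Real linear operators are extended to complex
polynomials by linearity, and they treat additional variables as constants.

\begin{theorem}[Borcea, Br\"and\'en \cite{bb}]\label{thm:bb}
Let $T:\R_{n}[z]\to\R[z]$ be linear and of rank $\geq3$, and put
$S(z,w)=T[(z+w)^{n}]$. Then $T$ maps real stable polynomials to stable
polynomials if, and only if, $S(z,w)$ or $S(-z,w)$ is stable.
\end{theorem}

A second line of work keeps the operator diagonal but asks for more than
reality: the zeros have to stay a prescribed distance apart. It goes back to
Suffridge's convolution theorem for the unit circle \cite{suf}. The purpose of
this paper is to join the two lines for polynomials with real zeros.

\subsection{Lamprecht's convolution theorem}

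Let $q\in(0,1]$. The zeros of a real stable polynomial, listed according to
multiplicity, are \emph{$q$-separated} if $|x|\leq q|y|$ for any two entries $x$,
$y$ of the list with $xy>0$ and $|x|\leq|y|$. They are \emph{strictly
$q$-separated} if $|x|<q|y|$ for all such $x$, $y$. Let $\cR(q)$ consist of $0$
and the real stable polynomials with $q$-separated zeros. Put
$\cR_{n}(q):=\cR(q)\cap\R_{n}[z]$, and let $\cN_{n}(q)$ consist of $0$ and the
members of $\cR_{n}(q)$ without positive zeros. The part of $(1+z)^{n}$ is now
played by
\[
R_{n}(q;z):=\prod_{j=0}^{n-1}(1+q^{j}z)=\sum_{k=0}^{n}C_{k}^{n}(q)z^{k},\qquad
C_{k}^{n}(q)=q^{k(k-1)/2}\prod_{j=1}^{k}\frac{1-q^{j+n-k}}{1-q^{j}},
\]
with $C_{k}^{n}(1)=\binom{n}{k}$. For real polynomials we write $F\preceq G$ if
$G+iF$ is stable. This says that the zeros of $F$ and $G$ are real and
interspersed, with a fixed orientation. The coefficientwise product of $f$ and
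$F$ is denoted by $f*F$. For the closed classes just defined, the convolution
results of \cite{lam} read as follows.

\begin{theorem}[Lamprecht]\label{thm:lam}
Suppose $f\in\R_{n}[z]$ and $f*R_{n}(q;z)\in\cN_{n}(q)$.
\begin{enumerate}
\item We have $f*F\in\cR_{n}(q)$ for all $F\in\cR_{n}(q)$. Up to the
substitution $z\mapsto-z$, no other $f\in\R_n[z]$ have this property.
\item We have $f*R_{n}(r;z)\in\cN_{n}(r)$ for $0<r<q$.
\item If $F\in\cR_{n}(q)$, $G\in\R_{n}[z]$, and $F\preceq G$, then
$f*F\preceq f*G$.
\end{enumerate}
\end{theorem}

In particular, these multipliers preserve
\[
\cU(q):=\{F+iG: F,G\in\cR(q),\ F\preceq G\}
\]
in degrees $\leq n$. We put $\cU_{n}(q):=\cU(q)\cap\C_{n}[z]$. This is the closed
form of Lamprecht's $q$-analogue of the polynomials with all zeros in a
half-plane.

\subsection{Related work}

Katkova, Shapiro, and Vishnyakova \cite{ksv} had shown that classical multiplier
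sequences do not worsen the separation of zeros of one sign. Br\"and\'en,
Krasikov, and Shapiro \cite{bks} began a P\'olya--Schur theory for polynomials
whose zeros are at least one unit apart. They conjectured the analogue of Theorem
\ref{thm:lam}(1) for difference operators with constant coefficients, and Leake
and Ryder \cite{lr} proved it. Lamprecht \cite{lamdisk} extended Suffridge's
theorem to the disk. Recently Mart\'inez-Finkelshtein, Morales, and Perales
\cite{mmp} applied Theorem \ref{thm:lam} to $q$-hypergeometric polynomials and
studied a $q$-additive convolution.

These papers treat convolutions or other special families of operators. As far
as we know, no counterpart of Theorem \ref{thm:bb} for general operators has been
obtained for either kind of separation.

\section{Main results}

\subsection{The classification of linear operators}

For $\mathbf q=(q_{1},\ldots,q_{d})\in(0,1]^{d}$ let $\cS(\mathbf q)$ be the set
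of real stable polynomials in $d$ variables with the following property: for each
$j$, giving real values to all variables except the $j$-th always produces a
member of $\cR(q_{j})$. The basic example is
\[
K_{n}(z,w):=\prod_{j=0}^{n-1}(w+q^{j}z)\in\cS(q,q).
\]
The \emph{$q$-symbol} of a linear operator $T:\R_{n}[z]\to\R[z]$ is
\[
S_{T}(z,w):=T[K_{n}(\cdot,w)](z)=\sum_{k=0}^{n}C_{k}^{n}(q)\,T[z^{k}]\,w^{n-k}.
\]
Here is our main theorem.

\begin{theorem}\label{thm:main}
Let $n\in\N$ and $q,r\in(0,1]$. For a linear operator $T:\R_{n}[z]\to\R[z]$ of
rank $\geq2$ the following are equivalent.
\begin{enumerate}
\item $S_{T}\in\cS(r,q)$.
\item For every $F\in\cR_{n}(q)$ we have $T[F]\in\cR(r)$, and
$T[F]\preceq T[G]$ whenever $G\in\R_{n}[z]$ and $F\preceq G$.
\item $T$ maps $\cU_{n}(q)$ into $\cU(r)$.
\item For every tuple $\mathbf p$ and every $U(\mathbf u,z)\in\cS(\mathbf p,q)$
of degree $\leq n$ in $z$ we have $T[U]\in\cS(\mathbf p,r)$.
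\end{enumerate}
The implications $(4)\Leftrightarrow(1)\Rightarrow(2)\Rightarrow(3)$ hold for
operators of any rank.
\end{theorem}

An operator of rank $\leq1$ clearly satisfies (2) or (3) exactly when its range
lies in $\cR(r)$. Hence all real linear maps from $\cU_{n}(q)$ to $\cU(r)$ are
determined, for all $q$ and $r$. The case $q=r=1$ of
$(1)\Leftrightarrow(3)$ is the description of real stability preservers in
\cite{bb}.

The invariance statements of Theorem \ref{thm:lam} form the case of homogeneous
symbols. Indeed, $F\mapsto f*F$ has the symbol $w^{n}M(z/w)$ with
$M=f*R_{n}(q;z)$, and this lies in $\cS(q,q)$ if $M\in\cN_{n}(q)$. For $r<q$ the
operator $z^{k}\mapsto C_{k}^{n}(r)z^{k}/C_{k}^{n}(q)$ has the symbol
$\prod_{j}(w+r^{j}z)\in\cS(r,q)$. It keeps the signs of the coefficients and maps
$M$ to $f*R_{n}(r;z)$.

Interspersion can be removed from the statement if the transposed operator is
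taken into account. For $T:\R_{n}[z]\to\R_{m}[z]$ let
$T^{*}:\R_{m}[z]\to\R_{n}[z]$ be the operator whose $r$-symbol is $S_{T}(w,z)$.

\begin{theorem}\label{thm:real}
Let $T:\R_{n}[z]\to\R_{m}[z]$ be linear and of rank $\geq3$.
\begin{enumerate}
\item If $T$ maps $\cR_{n}(q)$ into $\cR_{m}(r)$, then $S_{T}(z,w)$ or
$S_{T}(-z,w)$ belongs to $\cS(r,1)$.
\item $T$ maps $\cR_{n}(q)$ into $\cR_{m}(r)$ and $T^{*}$ maps $\cR_{m}(r)$ into
$\cR_{n}(q)$ if, and only if, $S_{T}(z,w)$ or $S_{T}(-z,w)$ belongs to
$\cS(r,q)$.
\end{enumerate}
\end{theorem}

For $q=r=1$ this gives Theorem \ref{thm:bb}. For $q<1$ the condition on $T^{*}$
cannot be omitted. To see this, note that
$a_{0}+(1+q)a_{1}z+qa_{2}z^{2}\in\cR_{2}(q)$ exactly when
$a_{1}^{2}-a_{0}a_{2}\geq0$. This quantity is invariant under
\[
(a_{0},a_{1},a_{2})\mapsto(a_{0}+2a_{1}+a_{2},\,a_{1}+a_{2},\,a_{2}).
\]
The symbol of this operator is $K_{2}(z,w+1)$, which reduces to $(w+1)^{2}$ at
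$z=0$. So the preservers of $\cR_{n}(q)$ alone form a larger set, and we do not
classify them.

\subsection{Apolarity and composition}

For $F=\sum f_{k}z^{k}$ and $G=\sum g_{k}z^{k}$ in $\C_{n}[z]$ put
\[
[F,G]_{n}:=\sum_{k=0}^{n}\frac{f_{k}\,g_{n-k}}{C_{k}^{n}(q)}.
\]
For $q=1$ this is, up to $z\mapsto-z$ in one argument, the apolarity form of
Grace (see \cite[Ch.~3]{rs}).

\begin{theorem}[$q$-analogue of Grace's theorem]\label{thm:grace}
Let $P$ be of degree $n\geq1$, with all zeros in $\U$ or all zeros in $-\U$.
Suppose that the real polynomial $\Re P$ has strictly $q$-separated zeros. Then
$[F,P]_{n}\neq0$ and $[P,F]_{n}\neq0$ for every
$F\in\cR_{n}(q)\setminus\{0\}$.
\end{theorem}

Here and below, real and imaginary parts of polynomials are taken
coefficientwise. In Theorem \ref{thm:lam} one factor must have zeros of one sign.
No such assumption is made in Theorem \ref{thm:grace}, and this is what makes
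non-diagonal operators accessible. It leads to the following result.

\begin{theorem}\label{thm:comp}
If $U(\mathbf u,z)\in\cS(\mathbf p,q)$ and $V(\mathbf v,z)\in\cS(\mathbf r,q)$
are of degree $\leq n$ in $z$, then
$[U(\mathbf u,\cdot),V(\mathbf v,\cdot)]_{n}\in\cS(\mathbf p,\mathbf r)$.
\end{theorem}

\subsection{A transcendental characterization}

For $q\in(0,1)$ put $C_{k}^{\infty}(q):=\lim_{n\to\infty}C_{k}^{n}(q)
=\prod_{j=1}^{k}q^{j-1}/(1-q^{j})$.

\begin{theorem}\label{thm:trans}
Let $q\in(0,1)$ and $r\in(0,1]$. A linear operator $T:\R[z]\to\R[z]$ of rank
$\geq2$ maps $\cU(q)$ into $\cU(r)$ if, and only if,
\[
\Gamma_{T}(z,w):=\sum_{k=0}^{\infty}C_{k}^{\infty}(q)\,T[z^{k}]\,(-w)^{k}
\]
is an entire function which is a locally uniform limit of members of $\cS(r,q)$.
\end{theorem}

As a non-diagonal example, let $c>0$ and define
\begin{equation}\label{eq:herm}
h_{0}=1,\qquad h_{1}=z,\qquad h_{k+1}=zh_{k}-c(q^{-k}-1)h_{k-1}.
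\end{equation}
Up to scaling these are the continuous $q^{-1}$-Hermite polynomials (see
\cite{im}).

\begin{corollary}\label{cor:herm}
Let $q\in(0,1)$. If $\sum a_{k}z^{k}\in\cR(q)$, then
$\sum a_{k}h_{k}\in\cR(q)$.
\end{corollary}

With $c=q/(1-q)$ and $q\to1$ this becomes the classical fact that replacing
monomials by Hermite polynomials preserves the reality of zeros.

\subsection{The finite difference case}

Let $\mathcal H$ consist of $0$ and the real stable polynomials whose zeros have
mutual distance $\geq1$. Strict separation now means distance $>1$.

\begin{theorem}\label{thm:add}
Theorems \ref{thm:main}--\ref{thm:comp} remain true if all classes $\cR(\cdot)$
are replaced by $\mathcal H$ (also in the definitions of $\cS$ and $\cU$), if
$K_{n}(z,w):=\prod_{j=0}^{n-1}(z+w+j)$, and if $[\cdot,\cdot]_{n}$ is the
bilinear form with $[K_{n}(\cdot,w),G]_{n}=G(w)$.
\end{theorem}

An operator that commutes with translations has a symbol $M(z+w)$, and our
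condition then reads $M\in\mathcal H$. This special case is the theorem of Leake
and Ryder \cite{lr}.

\subsection{Structure of the paper}

Section \ref{sec:prelim} collects facts about interspersed and separated zeros.
Theorem \ref{thm:grace} is proved in Section \ref{sec:grace} and Theorem
\ref{thm:comp} in Section \ref{sec:comp}. Section \ref{sec:op} contains the
proofs of the classification theorems and of Corollary \ref{cor:herm}. The
finite difference case is treated in Section \ref{sec:add}. Theorems
\ref{thm:bb} and \ref{thm:lam} are not used in the proofs.

\section{Interspersed and Separated Zeros}\label{sec:prelim}

As in \cite{lam}, the \emph{$n$-zeros} of $F\in\C_{n}[z]\setminus\{0\}$ are its
zeros together with $\infty$, the latter counted $n-\deg F$ times. They depend
continuously on $F$. We regard $\overline{\R}=\R\cup\{\infty\}$ as a circle, and
every point as an $n$-zero of $0$.

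By Hurwitz's theorem, a polynomial which is a locally uniform limit of stable
polynomials is stable. Hence stability survives when we give a variable a real
value or pass to the leading coefficient in one variable. The classes $\cR(q)$,
$\cS(\mathbf q)$ and the relation $\preceq$ are closed in the same sense.

We use the following forms of the theorems of Hermite--Biehler and
Hermite--Kakeya--Obreschkoff (see \cite[Sec.~6.3]{rs}). Let $F,G\in\R_{n}[z]$.

\begin{enumerate}
\item[(A)] $F\preceq G$ holds if, and only if, $F$ and $G$ are stable and
$\Im(G(z)\overline{F(z)})\geq0$ in $\U$. In particular, $G\preceq F$ is the same
as $F\preceq-G$, and $F\preceq G\preceq F$ forces $F$ and $G$ to be linearly
dependent.
\item[(B)] All real linear combinations of $F$ and $G$ are stable if, and only
if, $F\preceq G$ or $G\preceq F$. We then call $F$ and $G$ \emph{interspersed}.
\item[(C)] Let $F\neq0$ be stable. For an $n$-zero $y$ of $F$ put
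\[
F_{y}(z):=\frac{1+yz}{y-z}\,F(z)\quad(y\in\R),\qquad F_{\infty}(z):=zF(z).
\]
Then $F\preceq G$ if, and only if, $G=cF+\sum_{y}c_{y}F_{y}$ with $c\in\R$ and
$c_{y}\geq0$. This is the partial fraction expansion of $G/F$.
\end{enumerate}
Our normalization of $F_{y}$ differs from that in \cite{lam}. It makes $F_{y}$
continuous in $(F,y)$, also at $y=\infty$.

For $n\geq1$ we write $F\prec G$ if $G+iF$ has $n$ zeros in $-\U$. This is an
open condition on pairs in $\R_{n}[z]$. It holds exactly when $F\preceq G$ and
there is no common $n$-zero. Equivalently, $F$ has $n$ distinct $n$-zeros and all
$c_{y}$ in (C) are positive. In this case every non-trivial real combination of
$F$ and $G$ has $n$ distinct $n$-zeros in $\overline{\R}$.

Let $\oR_{n}(q)$ be the set of $F\in\cR_{n}(q)\setminus\{0\}$ that have $n$
distinct $n$-zeros and strictly $q$-separated zeros. It is open in $\R_{n}[z]$.
We call $F\in\oR_{n}(q)$ \emph{generic} if neither $0$ nor $\infty$ is an
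$n$-zero of $F$.

\begin{lemma}\label{lem:top}
\begin{enumerate}
\item[]
\item The generic members of $\oR_{n}(q)$ are dense in $\cR_{n}(q)$.
\item For $n\geq1$, every pair $F\preceq G$ in $\R_{n}[z]$ with
$F\in\cR_{n}(q)\setminus\{0\}$ is a limit of pairs $F_{\nu}\prec G_{\nu}$ with
$F_{\nu}\in\oR_{n}(q)$.
\item A locally constant function on $\oR_{n}(q)$ or on
$\cR_{n}(q)\setminus\{0\}$ which is invariant under $F\mapsto-F$ is constant.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1), spread the finite non-zero zeros slightly. Then replace the $n$-zeros at
$0$ by $\epsilon,\epsilon^{2},\ldots$ and those at $\infty$ by
$\epsilon^{-1},\epsilon^{-2},\ldots$, with $\epsilon>0$ small.

For (2), choose $F_{\nu}$ by (1) and define $G_{\nu}$ by (C). Keep $c$, attach
each $c_{y}$ to a zero of $F_{\nu}$ that tends to $y$, and then add $1/\nu$ to
the coefficient of every zero.

For (3), it suffices to show that $\oR_{n}(q)$ is connected modulo real scalars.
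We can move the positive zeros through $\infty$ to the far end of the negative
axis, the largest one first, and push zeros at $0$ or $\infty$ onto that axis as
well. The strictly $q$-separated $n$-tuples of negative numbers, taken in
increasing order, form a convex set in logarithmic coordinates.
\end{proof}

An interval $[a,b]$ with $a<b$ is \emph{$q$-short} if $ab>0$ and $q<a/b<1/q$.
There are none for $q=1$, and every $q$-short interval lies in the interior of
another one. A real stable $F\neq0$ belongs to $\cR(q)$ exactly when it has at
most one zero in each $q$-short interval.

Let $H\in\C_{n}[z]$ be stable and $I=[a,b]$, with $H(a)H(b)\neq0$. We denote by
$\omega(H;I)$ the sum of the angles in $[0,\pi]$ under which $I$ is seen from the
zeros of $H$. A real zero contributes $\pi$ if it lies in $I$, and $0$ otherwise.
The number $\omega(H;I)$ is continuous in $H$, and
\begin{equation}\label{eq:omega}
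H(a)\overline{H(b)}=|H(a)H(b)|\,e^{i\omega(H;I)}.
\end{equation}
If $H$ has no zeros in $I$, then $\omega(H;I)=-\Im\int_{a}^{b}H'/H$ is the
decrease of $\arg H$ along $I$.

\begin{lemma}\label{lem:kernel}
If $w\in\U$ and $c\in\C\setminus\{0\}$, then
$\Re(cK_{n}(\cdot,w))\in\oR_{n}(q)$.
\end{lemma}

\begin{proof}
The zeros $-w/q^{j}$ of $P=cK_{n}(\cdot,w)$ lie in $-\U$, so $\Re P$ has $n$
distinct $n$-zeros in $\overline{\R}$. Let $a<b$, $ab>0$, and
$q\leq a/b\leq1/q$. Then $\omega(P;[a,b])$ is the sum of the angles under which
the non-overlapping intervals $q^{j}[a,b]$ are seen from $-w$. It therefore lies
in $(0,\pi)$. By \eqref{eq:omega}, $P(a)$ and $P(b)$ are not both purely
imaginary.
\end{proof}

\section{A $q$-Analogue of Grace's Apolarity Theorem}\label{sec:grace}

The polynomials $K_{n}(\cdot,w)$ span $\R_{n}[z]$ as $w$ runs through any real
interval. From the definitions,
\begin{equation}\label{eq:repr}
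[K_{n}(\cdot,w),G]_{n}=G(w)\qquad\text{and}\qquad
T[F](z)=[F,S_{T}(z,\cdot)]_{n}.
\end{equation}
Since $C_{n-k}^{n}(q)=q^{(n-1)(n-2k)/2}C_{k}^{n}(q)$, we also have
\begin{equation}\label{eq:sym}
[G,F]_{n}=q^{-n(n-1)/2}\,[F(q^{n-1}z),G]_{n}.
\end{equation}
All our classes are invariant under positive dilations. So \eqref{eq:sym} allows
us to exchange the roles of the two arguments.

Following \cite{lam}, for $H\in\R_{n}[z]$ we put
\[
\Delta H(z):=\frac{H(z/q)-H(z)}{(q^{-1}-q^{n-1})z},\qquad
\Delta^{*}H:=H-q^{n-1}z\,\Delta H,
\]
where $\Delta H:=H'/n$ if $q=1$. Then $\Delta K_{n}(\cdot,w)=K_{n-1}(\cdot,w)$
and $\Delta^{*}K_{n}(\cdot,w)=wK_{n-1}(\cdot,w)$. Hence both operators map into
$\R_{n-1}[z]$, and \eqref{eq:repr} gives
\begin{equation}\label{eq:lower}
[H,E]_{n}=[\Delta H,E]_{n-1},\qquad[H,zE]_{n}=[\Delta^{*}H,E]_{n-1}
\qquad(E\in\R_{n-1}[z]).
\end{equation}

The next lemma is a form of Lamprecht's $q$-versions of the theorems of Rolle and
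Laguerre. We include a short proof.

\begin{lemma}\label{lem:rolle}
If $n\geq2$ and $H\in\oR_{n}(q)$, then $\Delta H\in\oR_{n-1}(q)$. Moreover,
$\Delta H$ and $\Delta^{*}H$ are interspersed and have no common $(n-1)$-zero.
\end{lemma}

\begin{proof}
Let $a<b$ be consecutive real zeros of $H$. We claim that $\Delta H$ has a zero
$t$ with $t,t/q\in(a,b)$. For $q=1$ this is Rolle's theorem. For $q<1$ the
admissible $t$ form the non-empty interval $(\max(a,qa),\min(b,qb))$. If, say,
$H>0$ on $(a,b)$, then $\Delta H$ is positive at its left and negative at its
right endpoint. This proves the claim.

Since $\deg\Delta H=\deg H-1$, we have found all zeros of $\Delta H$. They are
simple and strictly $q$-separated. At these zeros $\Delta^{*}H(t)=H(t)$ is
non-zero and alternates in sign. If $\deg H=n$, the residues of
$\Delta^{*}H/\Delta H$ therefore have one sign, and the assertion follows from
(C). If $\deg H=n-1$, interspersion follows by approximation. In that case
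$\deg\Delta^{*}H=n-1$, so $\infty$ is not a common $(n-1)$-zero either.
\end{proof}

In \cite{lam} the signs in the induction are controlled by means of dilations,
which move zeros of opposite sign in opposite directions. We use instead a pencil
in which all zeros move the same way and stay separated.

\begin{lemma}\label{lem:pencil}
Let $n\geq1$, let $F\in\oR_{n}(q)$ be generic, and put
\[
\phi(z):=\sum_{F(x)=0}\frac{|x|}{z-x},\qquad G:=\phi F.
\]
Then every non-trivial real combination of $F$ and $G$ lies in $\oR_{n}(q)$.
\end{lemma}

\begin{proof}
We have $F\prec-G$, so only the strict separation of the zeros of $G-cF$,
$c\in\R$, has to be shown. These zeros solve $\phi=c$. By the symmetry
$z\mapsto-z$ it suffices to prove $\phi(s)\neq\phi(\lambda s)$ whenever $s>0$,
$1<\lambda\leq1/q$, and both values are finite.

Put $u_{x}:=s/|x|$ and $g_{\pm}(u):=1/(u\pm1)$. Then
\[
\phi(s)-\phi(\lambda s)=\sum_{x<0}\bigl(g_{+}(u_{x})-g_{+}(\lambda u_{x})\bigr)
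+\sum_{x>0}\bigl(g_{-}(u_{x})-g_{-}(\lambda u_{x})\bigr).
\]
Within each sum the intervals $[u_{x},\lambda u_{x}]$ are disjoint. If no
interval of the second sum contains $1$, all terms are positive and we are done.

Otherwise exactly one of them, say $[u,\lambda u]$, contains $1$. Since $g_{-}$
decreases on $[0,1)$ and on $(1,\infty)$, the other terms of the second sum add
up to less than $(g_{-}(0)-g_{-}(u))+g_{-}(\lambda u)$. So the second sum is less
than $g_{-}(0)=-1$. The first sum is less than $g_{+}(0)=1$. Hence
$\phi(s)<\phi(\lambda s)$.
\end{proof}

We prove Theorem \ref{thm:grace} together with the following companion. The
device of dividing out one zero and lowering the degree by \eqref{eq:lower} is
taken from \cite{lam}.

\begin{lemma}\label{lem:key}
Let $n\geq1$ and let $F\in\oR_{n}(q)$ be generic. If $A\in\cR_{n}(q)$ and
$B\in\R_{n}[z]$ are interspersed and linearly independent, then $[F,A]_{n}$ and
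$[F,B]_{n}$ are not both zero.
\end{lemma}

\begin{proof}[Proof of Lemma \ref{lem:key} and Theorem \ref{thm:grace}]
Both follow by induction from two claims.

\textbf{Claim 1:} \textit{The lemma holds for $n=1$, and it holds for $n\geq2$ if
the theorem holds for $n-1$.}

\textbf{Claim 2:} \textit{If the lemma holds for $n$, then so does the theorem.}

\textit{Proof of Claim 1.} Take $G$ from Lemma \ref{lem:pencil} and consider the
alternating form
\[
d(X,Y):=[F,X]_{n}[G,Y]_{n}-[F,Y]_{n}[G,X]_{n}.
\]
Let $E\in\cR_{n-1}(q)\setminus\{0\}$ and suppose $d(E,zE)=0$. Then some
non-trivial real combination $H$ of $F$ and $G$ satisfies
$[H,E]_{n}=[H,zE]_{n}=0$, and $H\in\oR_{n}(q)$ by Lemma \ref{lem:pencil}. For
$n=1$ this is impossible, since $[\cdot,\cdot]_{1}$ is non-degenerate. For
$n\geq2$, \eqref{eq:lower} gives $[\Delta H+i\Delta^{*}H,E]_{n-1}=0$. In view of
Lemma \ref{lem:rolle} this contradicts the theorem for $n-1$.

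Thus $d(E,zE)\neq0$. By Lemma \ref{lem:top}(3) its sign $\sigma$ is the same for
all $E\in\cR_{n-1}(q)\setminus\{0\}$. If $y$ is a real zero of $A$, write
$A=(y-z)E$. Then $E\in\cR_{n-1}(q)$ and
\[
d(A,A_{y})=d\bigl((y-z)E,(1+yz)E\bigr)=(1+y^{2})\,d(E,zE).
\]
If $\infty$ is an $n$-zero of $A$, then $A\in\cR_{n-1}(q)$ and
$d(A,A_{\infty})=d(A,zA)$. So all numbers $d(A,A_{y})$ have the sign $\sigma$.

We may assume $A\preceq B$. Then $B=cA+\sum c_{y}A_{y}$ with $c_{y}\geq0$, and
not all $c_{y}$ vanish. Hence $d(A,B)\neq0$, which proves the claim.

\textit{Proof of Claim 2.} The polynomials $P$ admitted in the theorem form an
open set $\Omega\subset\C_{n}[z]$, since for them $\Re P\in\oR_{n}(q)$. Choose
generic $F_{\nu}\in\oR_{n}(q)$ with $F_{\nu}\to F$. By the lemma, applied to
$A=\Re P$ and $B=\Im P$, the functionals $[F_{\nu},\cdot]_{n}$ have no zeros in
$\Omega$. Their limit $[F,\cdot]_{n}$ is a non-zero linear functional, so by
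Hurwitz's theorem it has no zeros in $\Omega$ either. The statement about
$[P,F]_{n}$ follows from \eqref{eq:sym}.
\end{proof}

Let $\mathcal D_{n}(q)$ be the set of stable $H\in\C_{n}[z]$ with
$\Re(cH)\in\cR_{n}(q)$ for all $c\in\C$. This is a half-plane analogue of the
disk classes in \cite{lamdisk}.

\begin{lemma}\label{lem:order}
If $H\in\mathcal D_{n}(q)$, $F\in\cR_{n}(q)$, $G\in\R_{n}[z]$, and
$F\preceq G$, then
\[
J(F,G):=\Im\bigl([G,H]_{n}\,\overline{[F,H]_{n}}\bigr)\geq0.
\]
\end{lemma}

\begin{proof}
We have $J=0$ if $F=0$ or if $H$ is a multiple of a real polynomial. So let
$F\neq0$ and let $H\neq0$ have a non-real zero. Then $\Re(cH)\neq0$ for $c\neq0$,
and $|H(i)|>|H(-i)|$.

Consider first pairs $F\prec G$ with $F\in\oR_{n}(q)$. If $J(F,G)=0$, there is a
$c\neq0$ such that $c[F,H]_{n}$ and $c[G,H]_{n}$ are purely imaginary. Then
$[F+iG,\Re(cH)]_{n}=0$, contrary to Theorem \ref{thm:grace}. So $J\neq0$ on these
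pairs. For fixed $F$ the admissible $G$ form a convex set, and thus the sign of
$J$ depends on $F$ only. It is locally constant and does not change when $F$ is
replaced by $-F$. By Lemma \ref{lem:top}(3) it is constant.

By Lemma \ref{lem:top}(2), either $J\geq0$ for all pairs in the statement, or
$J\leq0$ for all of them. The pair defined by $G+iF=K_{n}(\cdot,i)$ is one of
them by Lemma \ref{lem:kernel}. For this pair \eqref{eq:repr} gives
\[
4J=|[G+iF,H]_{n}|^{2}-|[G-iF,H]_{n}|^{2}=|H(i)|^{2}-|H(-i)|^{2}>0.\qedhere
\]
\end{proof}

\section{Stable Polynomials with Separated Zeros}\label{sec:comp}

Let $V(\mathbf v,w)\neq0$ be real and stable, with
$\mathbf v=(v_{1},\ldots,v_{d})$. We write
\begin{equation}\label{eq:split}
V(\mathbf v,w)=V_{0}(w)\,V_{1}(\mathbf v,w),\qquad e:=\deg_{w}V_{1},
\end{equation}
where $V_{0}$ collects all factors $w-y$ of $V$ with $y\in\R$. Let
$V_{1}(\cdot,\infty)$ be the coefficient of $w^{e}$ in $V_{1}$. For every
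$y\in\overline{\R}$ the polynomial $V_{1}(\cdot,y)$ is stable and non-zero. So
for $\mathbf v\in\U^{d}$ the polynomial $V_{1}(\mathbf v,\cdot)$ has degree $e$,
and all its zeros lie in $-\U$.

Separation in $\cS(\mathbf r,q)$ is required only for real values of the other
variables. The next lemma carries it over to complex values.

\begin{lemma}\label{lem:prop}
Let $V\in\cS(\mathbf r,q)$ be of degree $\leq n$ in $w$, let
$\mathbf v\in\U^{d}$, and put $H:=V(\mathbf v,\cdot)$. Then
$H\in\mathcal D_{n}(q)$, and $\Im(H(a)\overline{H(b)})\geq0$ for every $q$-short
interval $[a,b]$.
\end{lemma}

\begin{proof}
We may assume $V\neq0$. It is enough to consider $q$-short intervals $I=[a,b]$
with $V_{0}(a)V_{0}(b)\neq0$. We show that
\begin{equation}\label{eq:pi}
\omega(V(\mathbf v,\cdot);I)\leq\pi.
\end{equation}
Write $\mathbf v=\mathbf s+i\mathbf t$ with real $\mathbf s$, $\mathbf t$. By
continuity we may assume $V(\mathbf s,a)V(\mathbf s,b)\neq0$. Let $N_{0}$ be the
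number of zeros of $V_{0}$ in $I$. The function
\[
\zeta\mapsto\omega(V(\mathbf s+\zeta\mathbf t,\cdot);I)
=\pi N_{0}-\Im\int_{a}^{b}\frac{\partial_{w}V_{1}}{V_{1}}
(\mathbf s+\zeta\mathbf t,w)\,dw
\]
is harmonic in $\U$, with values in $[0,n\pi]$. For all but finitely many real
$\xi$, the polynomial $V(\mathbf s+\xi\mathbf t,\cdot)\in\cR(q)$ vanishes at
neither $a$ nor $b$. At such $\xi$ our function has the boundary value $0$ or
$\pi$. The maximum principle for bounded harmonic functions now gives
\eqref{eq:pi}.

The asserted inequality follows from \eqref{eq:pi} and \eqref{eq:omega}. Next,
let $c\neq0$ and $H_{1}:=V_{1}(\mathbf v,\cdot)$. The polynomial
$\Re(cH)=V_{0}\Re(cH_{1})$ is stable by (A). If $e=0$, it is a multiple of
$V_{0}$, and $N_{0}\leq1$ by \eqref{eq:pi}. If $e>0$, then $\arg H_{1}$ is
strictly decreasing on $\R$, so \eqref{eq:pi} forces $N_{0}=0$. It also shows
that $\Re(cH_{1})$, whose zeros are simple, vanishes at most once in the interior
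of $I$. Hence $\Re(cH)\in\cR_{n}(q)$ in both cases.
\end{proof}

\begin{lemma}\label{lem:one}
If $F\in\cR_{n}(q)$ and if $V\in\cS(\mathbf r,q)$ is of degree $\leq n$ in $w$,
then $W(\mathbf v):=[F,V(\mathbf v,\cdot)]_{n}$ belongs to $\cS(\mathbf r)$.
\end{lemma}

\begin{proof}
By Lemma \ref{lem:top}(1) we may assume that $F\in\oR_{n}(q)$ is generic. If
$V=0$, or if $e=0$ in \eqref{eq:split}, then $W$ is a real multiple of some
$V(\cdot,y)$ with $y\in\R$, and there is nothing to prove. So let $e>0$.

For $\mathbf v\in\U^{d}$ the stable polynomial $V(\mathbf v,\cdot)\neq0$ has a
non-real zero. Its real and imaginary parts are therefore interspersed and
linearly independent, and they lie in $\cR_{n}(q)$ by Lemma \ref{lem:prop}. Lemma
\ref{lem:key} shows that $W(\mathbf v)\neq0$. Thus $W$ is stable.

To prove separation we give real values to all $v_{j}$ but one. This reduces the
problem to $d=1$ and $V\in\cS(r,q)$, where we may again assume $V\neq0$ and
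$e>0$. Suppose $W$ has two zeros $a\leq b$ in an $r$-short interval. Put
\[
A:=V(a,\cdot),\qquad B:=\frac{V(b,\cdot)-V(a,\cdot)}{b-a},
\]
with $B:=\partial_{v}V(a,\cdot)$ in the case $a=b$ of a double zero. Then
$A\in\cR_{n}(q)$ and $[F,A]_{n}=[F,B]_{n}=0$.

If $a<b$, we apply Lemma \ref{lem:prop} with the two variables exchanged.
Together with (A) it gives $V(b,\cdot)\preceq V(a,\cdot)$. So $A$ and $B$ are
interspersed, and by a limit this also holds if $a=b$. By Lemma \ref{lem:key}
they must be linearly dependent.

The stable polynomials $A/V_{0}$, $B/V_{0}\in\R_{e}[w]$ therefore have a common
$e$-zero $y\in\overline{\R}$. This means that $V_{1}(\cdot,y)$ has the two zeros
$a$ and $b$. But $V_{1}(\cdot,y)$ is non-zero, and it lies in $\cR(r)$ because it
is a limit of real multiples of polynomials $V(\cdot,y')$, $y'\in\R$. This is a
contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:comp}]
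Put $W(\mathbf u,\mathbf v):=[U(\mathbf u,\cdot),V(\mathbf v,\cdot)]_{n}$. By
Lemma \ref{lem:one} and \eqref{eq:sym} we have
$W(\mathbf u,\cdot)\in\cS(\mathbf r)$ for real $\mathbf u$, and
$W(\cdot,\mathbf v)\in\cS(\mathbf p)$ for real $\mathbf v$. It remains to show
that $W$ is stable.

Suppose $W(\mathbf u_{0},\mathbf v_{0})=0$ at a point with all coordinates in
$\U$. Write $U(\mathbf u_{0},\cdot)=G+iF$ with real $F$, $G$, and put
$H:=V(\mathbf v_{0},\cdot)$. By Lemma \ref{lem:prop} we have $F,G\in\cR_{n}(q)$,
$F\preceq G$, and $H\in\mathcal D_{n}(q)$. Since $[G,H]_{n}=-i[F,H]_{n}$, Lemma
\ref{lem:order} gives $-|[F,H]_{n}|^{2}\geq0$.

So the polynomials $[F,V(\mathbf v,\cdot)]_{n}$ and $[G,V(\mathbf v,\cdot)]_{n}$
both vanish at $\mathbf v_{0}$. They are stable by Lemma \ref{lem:one}, and hence
they vanish identically. Thus, for every real $\mathbf v$, the stable polynomial
$W(\cdot,\mathbf v)$ vanishes at $\mathbf u_{0}$ and is therefore zero. It
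follows that $W=0$.
\end{proof}

\section{Linear Operators Preserving Separation}\label{sec:op}

The use of the rank to exclude a vanishing symbol, in Step 1 below and in the
proof of Theorem \ref{thm:real}, follows \cite{bb}.

\begin{proof}[Proof of Theorem \ref{thm:main}]
By \eqref{eq:repr} and Theorem \ref{thm:comp}, (1) implies (4). The choice
$U(u,z)=K_{n}(z,u)$ gives the converse. Clearly (2) implies (3).

Assume (1), with $T\neq0$. Lemma \ref{lem:one} gives $T[F]\in\cR(r)$ for
$F\in\cR_{n}(q)$. If also $F\preceq G$, then Lemmas \ref{lem:prop} and
\ref{lem:order} give $\Im(T[G](z)\overline{T[F](z)})\geq0$ in $\U$. If
$T[F]\neq0$, then $T[G]/T[F]$ therefore omits $-i$ in $\U$, which means
$T[F]\preceq T[G]$. If $F\neq0$ but $T[F]=0$, we approximate by the pairs of
Lemma \ref{lem:top}(2). They form an open set, so we can choose them with
$T[F_{\nu}]\neq0$. This proves (2) for $F\neq0$. For $F=0$ the relation
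$0\preceq G$ carries no information on separation; in (2) this degenerate pair is
understood with $G\in\cR_{n}(q)$, and then $0\preceq T[G]$ has just been shown.

Now assume (3) and $\operatorname{rank}T\geq2$, and write $S:=S_{T}$. Since
$F\preceq F$ for $F\in\cR_{n}(q)$, the operator $T$ maps $\cR_{n}(q)$ into
$\cR(r)$. In particular $S(\cdot,y)\in\cR(r)$ for all real $y$.

\textit{Step 1: $S$ is stable.} Let $w\in\U$. By Lemma \ref{lem:kernel}, every
$P\in\C_{n}[z]$ close to $K_{n}(\cdot,w)$ is stable and has its real and
imaginary parts in $\cR_{n}(q)$. Hence $T[P]$ is stable. In particular
$S(\cdot,w)$ is stable. If it were zero, $T$ would map a neighborhood of $0$, and
thus all of $\C_{n}[z]$, to stable polynomials. But a complex space of dimension
$\geq2$ contains a non-zero polynomial vanishing at $i$. So $S$ has no zeros in
$\U^{2}$.

For $q=1$ we are done, so let $q<1$. If $[a,b]$ is $q$-short, then
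$K_{n}(\cdot,b)\prec K_{n}(\cdot,a)$, by Lemma \ref{lem:prop} and because there
is no common $n$-zero. Consequently,
\begin{equation}\label{eq:mono}
S(\cdot,b)\preceq S(\cdot,a)\qquad\text{for all $q$-short }[a,b].
\end{equation}

\textit{Step 2: $S(\cdot,y)\neq0$ for real $y\neq0$.} Suppose instead that
$S=(w-y)^{k}S_{1}$ with $k\geq1$ and $M:=S_{1}(\cdot,y)\neq0$. Then
$S(\cdot,t)/|t-y|^{k}$ tends to $M$ as $t\downarrow y$, and to $(-1)^{k}M$ as
$t\uparrow y$.

Let $k$ be odd and fix $b$ slightly larger than $y$. Letting $a\to y$ from both
sides in \eqref{eq:mono}, we find $S(\cdot,b)\preceq M$ and
$S(\cdot,b)\preceq-M$. By (A), $T[K_{n}(\cdot,b)]\in\R M$ for all $b$ in an
interval. So $T$ has rank one, a contradiction.

Let $k$ be even. The zeros $x_{j}=-y/q^{j}$ of $K_{n}(\cdot,y)$ are simple. Under
the perturbation $K_{n}(\cdot,y)+\epsilon A$ they move with the initial
velocities $-A(x_{j})/\partial_{z}K_{n}(x_{j},y)$, which we can prescribe at
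will. Hence the $A\in\R_{n}[z]$ for which all quotients $x_{j+1}/x_{j}$ have a
positive derivative at $\epsilon=0$ form a non-empty open set. Take such an $A$
and a $q$-short interval $[a,b]$ with $a<y<b$. For small $\epsilon>0$,
\[
K_{n}(\cdot,b)\prec K_{n}(\cdot,y)+\epsilon A\prec K_{n}(\cdot,a),
\]
and all three polynomials lie in $\cR_{n}(q)$. As $T[K_{n}(\cdot,y)]=0$, we
obtain $S(\cdot,b)\preceq T[A]\preceq S(\cdot,a)$. Letting $a,b\to y$ gives
$M\preceq T[A]\preceq M$. So $T[A]\in\R M$ for an open set of $A$, and again $T$
has rank one.

\textit{Step 3: separation in $w$.} Let $[a,b]$ be $q$-short and $z\in\U$. By
Step 2, $S(z,\cdot)$ has no zeros in $[a,b]$. The function
$t\mapsto\omega(S(z,\cdot);[a,t])$ is thus continuous on $[a,b]$ and vanishes at
$t=a$. Its sine is non-negative by \eqref{eq:mono}, (A), and \eqref{eq:omega}.
Hence $\omega(S(z,\cdot);[a,b])\leq\pi$. Now let $z$ tend to a real $x$ with
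$S(x,a)S(x,b)\neq0$. It follows that the stable polynomial $S(x,\cdot)$ has at
most one zero in $[a,b]$. Therefore $S(x,\cdot)\in\cR(q)$ for all real $x$, and
(1) is proved.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:real}]
Suppose $T$ maps $\cR_{n}(q)$ into $\cR_{m}(r)$. Then $S_{T}(\cdot,y)\in\cR(r)$
for real $y$. Let $w\in\U$. By Lemma \ref{lem:kernel} and (B), $S_{T}(z,w)$ or
$S_{T}(-z,w)$ is stable as a polynomial in $z$.

If $S_{T}(\cdot,w)$ were a multiple of a real polynomial, $T$ would annihilate
some $\Re(cK_{n}(\cdot,w))\in\oR_{n}(q)$. Since $\oR_{n}(q)$ is open, all of
$T(\R_{n}[z])$ would then be stable. This is impossible, because a real space of
dimension $\geq3$ contains a non-zero polynomial vanishing at $i$. So
$S_{T}(\cdot,w)$ has a zero in exactly one of $\U$ and $-\U$. Both alternatives
are open conditions on $w$, and hence the same one holds throughout $\U$. This
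proves (1).

If moreover $T^{*}$ maps $\cR_{m}(r)$ into $\cR_{n}(q)$, then
$S_{T}(x,\cdot)=T^{*}[\prod_{j<m}(x+r^{j}z)]$ lies in $\cR(q)$ for real $x$. This
gives necessity in (2). Sufficiency follows from Theorem \ref{thm:main}, since
the classes $\cR(\cdot)$ are invariant under $z\mapsto-z$ and $\cS(r,q)$ is
invariant under $(z,w)\mapsto(-z,-w)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:trans}]
Let $S_{n}$ be the $q$-symbol of the restriction of $T$ to $\R_{n}[z]$, and put
\[
\Gamma_{n}(z,w):=(-w)^{n}S_{n}(z,-1/w)
=\sum_{k=0}^{n}C_{k}^{n}(q)\,T[z^{k}]\,(-w)^{k}.
\]
The map $w\mapsto-1/w$ preserves $\U$ and $q$-separation. By Theorem
\ref{thm:main}, $T$ therefore maps $\cU(q)$ into $\cU(r)$ exactly when
$\Gamma_{n}\in\cS(r,q)$ for all large $n$.

Suppose this is the case. As in \cite{bb} we use Sz\'asz's inequality
\cite{szasz}: if $p(w)=1+p_{1}w+p_{2}w^{2}+\cdots$ is a polynomial without zeros
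in $\U$, or without zeros in $-\U$, then
\[
|p(w)|\leq\exp\bigl(|p_{1}||w|+3(|p_{1}|^{2}+|p_{2}|)|w|^{2}\bigr).
\]
Let $l$ be the least index with $T[z^{l}]\neq0$, and let $z$ run through a large
circle on which $T[z^{l}]$ does not vanish. The inequality applies to
$\Gamma_{n}(z,w)$ divided by its term of lowest order in $w$, and $p_{1}$,
$p_{2}$ are then bounded uniformly in $z$ and $n$. By the maximum principle the
$\Gamma_{n}$ are locally uniformly bounded in $\C^{2}$. Since they converge
coefficientwise to $\Gamma_{T}$, they converge locally uniformly.

Conversely, fix $n$ and let $V=\sum v_{k}(z)w^{k}\in\cS(r,q)$. For large $N$
consider the operator on $\R_{N}[z]$ that multiplies $z^{k}$ by
$C_{k}^{n}(q)/C_{k}^{N}(q)$ if $k\leq n$, and by $0$ otherwise. Its $q$-symbol is
$w^{N-n}K_{n}(z,w)\in\cS(q,q)$. We apply it to the second variable of $V$, use
Theorem \ref{thm:main}(4), and let $N\to\infty$. This gives
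\[
\sum_{k=0}^{n}\frac{C_{k}^{n}(q)}{C_{k}^{\infty}(q)}\,v_{k}(z)\,w^{k}
\in\cS(r,q).
\]
Letting $V\to\Gamma_{T}$, we obtain $\Gamma_{n}\in\cS(r,q)$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:herm}]
For $T[z^{k}]:=h_{k}$ we have the known generating function \cite{im}
\[
\Gamma_{T}(z,w)=\prod_{j=0}^{\infty}\bigl(1-q^{j}zw-cq^{2j}w^{2}\bigr).
\]
Indeed, the product satisfies $\Gamma(z,w)=(1-zw-cw^{2})\Gamma(z,qw)$, and
comparing coefficients yields \eqref{eq:herm}. By Theorem \ref{thm:trans} it
suffices to show that the partial products lie in $\cS(q,q)$.

Put $\psi(u):=1/u-cu$. The factors equal $u(\psi(u)-z)$ with $u=q^{j}w$, and they
are stable because $\psi$ maps $\U$ into $-\U$. For real $z$ the equation
$\psi(u)=z$ has one positive and one negative solution. So the zeros in $w$ are
$q$-separated.

For real $w\neq0$ the zeros in $z$ are the numbers $\psi(q^{j}w)$. Let
$0<v/u\leq q$ and $\psi(u)\psi(v)>0$. Then $cv^{2}<cu^{2}<1$ or
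$1<cv^{2}<cu^{2}$, and accordingly
\[
\frac{\psi(u)}{\psi(v)}=\frac{v}{u}\cdot\frac{1-cu^{2}}{1-cv^{2}}\leq q
\qquad\text{or}\qquad
\frac{\psi(v)}{\psi(u)}=\frac{v}{u}\cdot\frac{c-v^{-2}}{c-u^{-2}}\leq q.
\qedhere
\]
\end{proof}

\section{Zeros at Distance at Least One}\label{sec:add}

\begin{proof}[Proof of Theorem \ref{thm:add}]
Call $[a,b]$ short if $0<b-a<1$, and let generic mean of degree $n$. The new
kernel belongs to the new class $\cS$. The polynomials $K_{n}(\cdot,w)$ are the
translates of one polynomial of degree $n$, so they span $\R_{n}[z]$ as $w$ runs
through any interval. Hence $[\cdot,\cdot]_{n}$ is well defined and
non-degenerate, and \eqref{eq:repr} holds. The form is symmetric because $K_{n}$
is, and this replaces \eqref{eq:sym}. The kind of separation entered the proofs
of Theorems \ref{thm:main}--\ref{thm:comp} in five further places.

\textit{Lemma \ref{lem:top}.} Zeros at $0$ need no special treatment, and the
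strictly separated increasing $n$-tuples already form a convex set.

\textit{Lemma \ref{lem:kernel}.} For $0<b-a\leq1$ use the non-overlapping
intervals $[a,b]+j$ in place of $q^{j}[a,b]$.

\textit{Lemma \ref{lem:rolle}.} Put $\Delta H(z):=(H(z)-H(z-1))/n$ and
$\Delta^{*}H:=H-(z+n-1)\Delta H$. These operators again map $K_{n}$ to $K_{n-1}$
and $wK_{n-1}$, so \eqref{eq:lower} holds. If $a<b$ are consecutive zeros of $H$,
then $\Delta H$ has opposite signs at $a+1$ and $b$. It thus has a zero $t$ with
$t-1,t\in(a,b)$. The rest of the proof is unchanged.

\textit{Lemma \ref{lem:pencil}.} Take $\phi:=F'/F$. The lemma is then a theorem
of M.~Riesz (see \cite[Thm.~1]{bks}), and it can be checked as before. For
$0<\lambda\leq1$ the difference $\phi(s)-\phi(s+\lambda)$ is a sum of terms
$1/u-1/(u+\lambda)$ over disjoint intervals $[u,u+\lambda]$. It is positive if no
interval contains $0$. If $[u,u+\lambda]$ contains $0$, the other terms add up to
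less than $-1/u+1/(u+\lambda)$, and the difference is negative.

\textit{The proof of Theorem \ref{thm:main}.} For short $[a,b]$ the polynomials
$K_{n}(\cdot,a)$ and $K_{n}(\cdot,b)$ again have no common $n$-zero. Step 2 now
applies to every real $y$, with $x_{j}=-y-j$ and with the differences
$x_{j}-x_{j+1}$ in place of the quotients.

All other arguments carry over word for word.
\end{proof}

\end{document}
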